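\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\tH}{\widetilde H}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The Perron Antibound Poles of Periodic Jacobi Matrices on Trees:\\
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Watanabe recently proved the conjecture of Christiansen, Simon and
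Zinchenko that the Green functions of a periodic Jacobi operator on a tree
continue to poles at the Perron values of the finite base graph. We give a
short proof of his theorem in full: the spectral gap, the simple poles and
their residues, the real arc of positive solutions leading to the lower
pole, and the inverse-square-root edge at cycle rank one. The proof rests
on one sum-of-squares identity, applied on the covering tree and on the
base graph. Its other ingredients are the implicit function theorem at a
simple eigenvalue and Puiseux expansions in one variable. Loops and weights
of either sign need no separate argument.
\end{abstract}

\section{Introduction}

\subsection{One identity, three uses}

Fix a finite connected multigraph $\cG$ with vertices $1,\dots,n$ and edge
set $E$; loops are allowed. Each vertex carries a potential $D_i\in\R$ and
each edge a weight $w_e\in\R\setminus\{0\}$. Lifted to the universal cover
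$\cT$, these numbers give the bounded self-adjoint operator
\[
(\tH\psi)(x)=D_x\psi(x)+\sum_{y\sim x}w_{xy}\psi(y)
\]
on $\ell^2(\cT)$. Write $\Sigma_-$ and $\Sigma_+$ for the least and greatest
points of its spectrum, and $G_i(z)$ for the diagonal entry of
$(\tH-z)^{-1}$ at a vertex over $i$. For $z<\Sigma_-$ the numbers
$V_i=G_i(z)$, with suitable edge variables $f_e$, solve the
\emph{covariance system}
\begin{equation}\label{eq:system}
(D_i-z)V_i=1+\sum_{e\ni i}f_e\quad(1\le i\le n),\qquad
f_e(1+f_e)=w_e^2V_iV_j\quad(e=ij).
\end{equation}
A loop at $i$ occurs twice in every sum $\sum_{e\ni i}$. Following
\cite{W}, we call a real solution $(z,V,f)$ \emph{positive} when every $V_i$
and every $f_e$ is positive, and we call the solutions with $V=G(z)$,
$z<\Sigma_-$, the \emph{physical branch}.

The edge equation says that a certain binary quadratic form is a perfect
square. As a result, a positive solution turns the quadratic form of the
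operator into a sum of squares, one for each edge, plus a vertex term that
depends on a choice of orientation (Lemma~\ref{lem:squares}). We use this
identity three times.

\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Graph & Orientation & Gives & Result\\
\midrule
$\cT$ & away from a root & $z\le\Sigma_-$; a test for being physical & Corollary~\ref{cor:tree}\\
$\cG$ & arbitrary & the gap and the residue & Proposition~\ref{prop:gap}\\
$\cG$ with one cycle & one edge into each vertex & the square-root edge & Proposition~\ref{prop:unicyclic}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Main result}

The cycle rank of $\cG$ is $\beta=\abs E-n+1$. Let $A_{ij}$ be the sum of
$w_e$ over the edges joining $i$ and $j$, and $\abs A_{ij}$ the sum of
$\abs{w_e}$; loops count twice on the diagonal. The \emph{Perron values}
\[
\sigma_-=\lambda_{\min}(D-\abs A),\qquad\sigma_+=\lambda_{\max}(D+\abs A)
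\]
are simple eigenvalues with positive unit eigenvectors $u^-$ and $u^+$, by
the Perron--Frobenius theorem.

\begin{maintheorem}[Perron antibound poles]\label{thm:main}
Suppose that $\beta\ge2$.
\begin{enumerate}
\item[(a)] \emph{Gap.} We have $\sigma_-<\Sigma_-$ and $\Sigma_+<\sigma_+$.
\item[(b)] \emph{Poles.} For either sign, analytic continuation along a
path that avoids a finite set takes the Green functions to functions that
are meromorphic near $\sigma_\pm$ and have the form
\[
\frac{(\abs E-n)(u_i^\pm)^2}{z-\sigma_\pm}+O(1).
\]
On the physical sheet the $G_i$ are holomorphic at $\sigma_\pm$.
\item[(c)] \emph{Threshold and real arc.} Three conditions on $z\in\R$ are
equivalent: $z<\sigma_-$; the matrix $D-z-\abs A$ is positive definite;
every two-fold cover of $\cG$, with the lifted coefficients $D-z$ and $w$,
has a positive definite Jacobi matrix.

No positive solution has $z>\Sigma_-$. The physical branch has a finite
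limit as $z\uparrow\Sigma_-$. There it turns back and continues as an arc
of positive solutions, which does not meet the physical branch again and
ends in the pole at $\sigma_-$. Over each $z\in(\sigma_-,\Sigma_-)$ lie the
physical solution and a different positive solution on this arc.
\end{enumerate}
If instead $\beta=1$, then $\sigma_\pm=\Sigma_\pm$, and there are constants
$c_\pm>0$ such that
\[
G_i(z)=\mp c_\pm(u_i^\pm)^2\abs{z-\sigma_\pm}^{-1/2}+O(1)
\]
as real $z$ tends to $\sigma_\pm$ from outside $[\Sigma_-,\Sigma_+]$.
\end{maintheorem}

This is Theorem~1 of Watanabe \cite{W}, and part (b) contains
Conjecture~3.4 of Christiansen, Simon and Zinchenko \cite{CSZ}. In
\cite{W} loops are admitted only in part (b), with positive weights; here
they are admitted throughout. The other theorems of \cite{W} are not
treated in this note.

\subsection{An example}

Take one vertex with $D=0$ and $\beta$ loops of weight one, and put $s=1/V$.
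The positive solutions form the curve
\[
z=(\beta-1)s-\beta\sqrt{4+s^2},\qquad s>0.
\]
Let $s$ decrease from $\infty$. If $\beta\ge2$, then $z$ rises along the
physical branch to $\Sigma_-=-2\sqrt{2\beta-1}$ and falls back to
$\sigma_-=-2\beta$. The slope $\beta-1$ at $s=0$ is the residue of $V$. If
$\beta=1$ the slope vanishes, and $V\sim\frac12(\sigma_--z)^{-1/2}$. On a
general graph we use $s=1/\sum_iV_i$ as a parameter near the pole. A finite
walk through real branches takes the place of the global formula.

\subsection{Related work}

\emph{The first proof.} We know of no proof of Theorem~\ref{thm:main} other
than that of \cite{W}, and we keep its plan: follow the positive solutions
from the physical branch until they become unbounded, and deduce the gap
from the solutions near the pole. The parameter $1/\sum_iV_i$ is also
borrowed; it appears in \cite[Lemma~6.8]{W}, in the study of irreducibility.
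No result of \cite{W} is used below. The following table shows where the
proof becomes shorter.

\begin{center}
\small
\begin{tabular}{@{}p{0.63\textwidth}p{0.31\textwidth}@{}}
\toprule
Step in \cite{W} & Replaced by\\
\midrule
Elimination on subtrees, B\'ezout count at infinity, contraction estimate,
Jacobian analysis up to the turning point (Lemmas 5.2, 3.3--3.4, 5.4, 5.7)
& Corollary~\ref{cor:tree}\\[2pt]
Lyapunov--Schmidt construction of the pole and rate of blow-up
(Theorem 4.1, Lemma 5.3) & Lemma~\ref{lem:large}, Proposition~\ref{prop:gap}\\[2pt]
Real circles on the normalized projective curve (Theorem 5.1)
& the substitution $\tau\mapsto-\tau$ in Lemma~\ref{lem:pairing}\\[2pt]
Floquet--Bloch theory for $\beta=1$ (Proposition 5.12)
& Proposition~\ref{prop:unicyclic}\\[2pt]
A double cover to remove loops (Proposition 5.11) & not needed\\
\bottomrule
\end{tabular}
\end{center}

\emph{Operators on trees.} The equations for the Green functions go back to
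Aomoto \cite{Aomoto}, and Lemma~\ref{lem:physical} is standard
\cite[\S6]{ABS}. The sum of squares is a relative of the ground state
representation \cite{FSW}, \cite[Theorem~2.1]{CSZ}. The bound
$z\le\Sigma_-$ is contained in the variational formula that Garza-Vargas
and Kulkarni \cite{GVK} derived from work of Lehner \cite{Lehner}; they
also relate Aomoto's equations to the Perron eigenvalue in studying the
spectral edge. Recognizing the Green function by square summability is the
idea behind the ratio systems of Angel, Friedman and Hoory \cite{AFH}. The
gap is due to Sy and Sunada \cite{SS}. For adjacency matrices, including
the case $\beta=1$, see Huang and Rahman \cite{HR}. The equivalence with
two-fold covers is due to Ruozzi and Tatikonda \cite{RT}.

\emph{Real branches.} That the real half-branches of a curve come in pairs
is classical \cite[\S3]{Milnor}. Using the pairing to prolong a curve of
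solutions is the method of Dancer \cite{Dancer}. We prove the case we need.

\subsection{Organization}

Section~\ref{sec:setting} collects elementary facts, and
Section~\ref{sec:squares} proves the identity. Section~\ref{sec:large}
proves part (a) and the case $\beta=1$. Section~\ref{sec:arc} proves parts
(b) and (c).

\section{Setting: positive solutions and the physical branch}
\label{sec:setting}

\subsection{Reduction to the lower edge}

Put $a_e=\abs{w_e}$. Since $\cT$ has no cycles, conjugation by a diagonal
matrix of signs can give the weights any signs we choose. This changes
neither the spectrum nor the $G_i$. We therefore replace $\tH$ by the
operator $H$ with weights $-a_e$. For the same reason, the quantities
$\Sigma_+$, $\sigma_+$, $u^+$, $G_i(z)$ for the potential $D$ equal
$-\Sigma_-$, $-\sigma_-$, $u^-$, $-G_i(-z)$ for the potential $-D$. Thus each
assertion about the upper edge, including the value of the residue, follows
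from the one about the lower edge. From now on
\[
J=D-\abs A,\qquad\sigma=\sigma_-,\qquad\Sigma=\Sigma_-,\qquad u=u^-,
\qquad\kappa=\abs E-n .
\]

\subsection{Positive solutions}

In a positive solution
\begin{equation}\label{eq:f}
f_e=\sqrt{a_e^2V_iV_j+\tfrac14}-\tfrac12\qquad(e=ij),
\end{equation}
so $f$ is determined by $V$ and increases with it.

\begin{lemma}[Elementary bounds]\label{lem:bounds}
Let $C=\max_i\bigl(\sum_{e\ni i}a_e-D_i\bigr)$. Every positive solution
satisfies
\begin{equation}\label{eq:bounds}
-C-\frac1{\max_iV_i}\le z<\min_iD_i,\qquad
a_e^2V_j\le(D_i-z)^2V_i\quad(e=ij).
\end{equation}
A finite limit of positive solutions is a positive solution.
\end{lemma}

\begin{proof}
The vertex equations give $z<D_i$. If $V_i$ is the largest entry of $V$,
then $f_e\le a_eV_i$ for all $e$, so $D_i-z\le1/V_i+\sum_{e\ni i}a_e$. This
is the lower bound on $z$. For any edge $e=ij$, both $f_e$ and $1+f_e$ are at
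most $(D_i-z)V_i$; multiplying gives the last inequality. Finally, a limit
solves \eqref{eq:system} with $V\ge0$ and $f\ge0$. The vertex equations
exclude $V_i=0$, and the edge equations then exclude $f_e=0$.
\end{proof}

\subsection{The physical branch}

\begin{lemma}[Physical branch]\label{lem:physical}
For $z<\Sigma$ there is a positive solution $Y(z)=(V,f)$ with $V=G(z)$. Each
$G_i$ is strictly increasing on $(-\infty,\Sigma)$, and the entries of $Y$
are algebraic functions of $z$, analytic on that interval.
\end{lemma}

\begin{proof}
Let $e$ be an edge directed from $i$ to $j$, with reverse $\bar e$. Delete a
lift of $e$, and let $m_e$ be the Green function, at the head of that lift,
of the half-tree containing the head. All restrictions of $H-z$ are bounded
below by $\Sigma-z$, so $G_i>0$ and $m_e>0$. Taking Schur complements gives
\[
\frac1{G_i}=D_i-z-\sum_{e\text{ from }i}a_e^2m_e,\qquad
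\frac1{G_i}=\frac1{m_{\bar e}}-a_e^2m_e\quad(e\text{ from }i).
\]
With $p=a_e^2m_em_{\bar e}$, the second formula says
$1-p=m_{\bar e}/G_i=m_e/G_j>0$. Set $f_e=p/(1-p)=a_e^2m_eG_i$. This number is
positive, does not depend on the direction of $e$, and satisfies
$f_e(1+f_e)=p/(1-p)^2=a_e^2G_iG_j$. The first formula, multiplied by $G_i$, is
the vertex equation. Also $G_i'(z)=\norm{(H-z)^{-1}\delta_x}^2>0$ for $x$
over $i$.

As $z\to-\infty$ we have $Y(z)\to0$. Hence the Jacobian matrix of
\eqref{eq:system} in $(V,f)$, with the vertex rows divided by $-z$, tends to
the identity, and its determinant does not vanish identically along $Y$. A
solution of $N$ polynomial equations in $N$ unknowns over a field, at which
the Jacobian determinant is nonzero, is algebraic over that field
\cite[Proposition~VIII.5.3]{Lang}. We apply this over $\C(z)$.
\end{proof}

\section{A sum of squares}\label{sec:squares}

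In this section we prove the identity and apply it on the tree. Let
$\Gamma$ be $\cG$ or $\cT$, and let $H_\Gamma$ be $J$ or $H$ accordingly.
Orient the edges of $\Gamma$ in any way, and let $k_x$ be the number of
edges that point to $x$. Solutions are lifted to $\cT$ without a change of
notation.

\begin{lemma}[Sum of squares]\label{lem:squares}
For every positive solution $(z,V,f)$ and every real $\psi\in\ell^2(\Gamma)$,
\begin{equation}\label{eq:squares}
\langle\psi,(H_\Gamma-z)\psi\rangle
=\sum_x(1-k_x)\frac{\psi(x)^2}{V_x}+\sum_eq_e^2,
\end{equation}
where, for an edge $e$ oriented from $x$ to $y$,
\[
q_e=\sqrt{\frac{f_e}{V_x}}\;\psi(x)-\sqrt{\frac{1+f_e}{V_y}}\;\psi(y).
\]
\end{lemma}

\begin{proof}
Expand the squares. All sums converge absolutely, since degrees and
coefficients are bounded. By the edge equation, the cross term of $q_e^2$ is
$-2a_e\psi(x)\psi(y)$. The other terms give $\psi(x)^2$ the coefficient
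$\bigl((1-k_x)+k_x+\sum_{e\ni x}f_e\bigr)/V_x$, which is $D_x-z$ by the vertex
equation.
\end{proof}

\begin{corollary}[Comparison with the physical branch]\label{cor:tree}
Let $(z,V,f)$ be a positive solution.
\begin{enumerate}
\item[(a)] We have $z\le\Sigma$.
\item[(b)] If $z<\Sigma$, and $V\le G(z_1)$ entrywise for some $z_1<\Sigma$,
then $V=G(z)$.
\item[(c)] If $z$ is less than a constant depending only on $(\cG,D,w)$, then
$V=G(z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Orient $\cT$ away from a vertex $o$. Then $k_o=0$ and $k_x=1$ for $x\ne o$, so
\begin{equation}\label{eq:tree}
\langle\psi,(H-z)\psi\rangle=\frac{\psi(o)^2}{V_o}+\sum_eq_e^2\ge0 .
\end{equation}
This proves (a).

Now let $z<\Sigma$. By the Cauchy--Schwarz inequality for the form of $H-z$,
the left side of \eqref{eq:tree} has minimum $1/G_o(z)$ on $\{\psi(o)=1\}$,
attained at a multiple of $(H-z)^{-1}\delta_o$. Hence $V_o=G_o(z)$ if and
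only if some $\psi\in\ell^2(\cT)$ with $\psi(o)=1$ makes every $q_e$ vanish.
Exactly one function on $\cT$ satisfies these equations, and for it
\[
\psi(x)^2=\frac{V_x}{V_o}\prod_{e\in[o,x]}\frac{f_e}{1+f_e},
\]
where $[o,x]$ is the path from $o$ to $x$. Since $V_x$ takes finitely many
values,
\[
V_o=G_o(z)\quad\Longleftrightarrow\quad
\sum_{x\in\cT}\ \prod_{e\in[o,x]}\frac{f_e}{1+f_e}<\infty .
\]
In particular the series converges for the physical solution at $z_1$. Its
terms increase with $V$, by \eqref{eq:f}, so it converges whenever
$V\le G(z_1)$. As $o$ is arbitrary, (b) follows.

For $z<-C$, \eqref{eq:bounds} gives $\max_iV_i\le1/(-z-C)$. This tends to
zero as $z\to-\infty$, so (c) follows from (b) with any fixed $z_1$.
\end{proof}

\section{Large solutions, the gap, and cycle rank one}\label{sec:large}

In this section we show that all large positive solutions belong to one
analytic family, which starts at the Perron eigenvector. We then evaluate
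\eqref{eq:squares} on $\cG$ along this family.

\subsection{The family of large solutions}

\begin{lemma}[Large solutions]\label{lem:large}
There are $s_0>0$ and real analytic functions $\zeta(s)$ and
$v(s)\in(0,\infty)^n$ on $(-s_0,s_0)$, with $\zeta(0)=\sigma$ and $v(0)=u$,
such that the positive solutions with $\sum_iV_i>1/s_0$ are exactly those
given by
\begin{equation}\label{eq:family}
z=\zeta(s),\qquad V_i=v_i(s)^2/s,\qquad0<s<s_0 .
\end{equation}
The parameter is $s=1/\sum_iV_i$.
\end{lemma}

\begin{proof}
Put $s=1/\sum_iV_i$, $v_i=\sqrt{sV_i}$ and $g_e=sf_e$. By \eqref{eq:f},
\[
g_e=\sqrt{a_e^2v_i^2v_j^2+s^2/4}-s/2\qquad(e=ij).
\]
Positive solutions correspond to the solutions with $s>0$ and $v>0$ of
\begin{equation}\label{eq:scaled}
(D_i-z)v_i=\frac1{v_i}\Bigl(s+\sum_{e\ni i}g_e\Bigr)\quad(1\le i\le n),
\qquad\norm v^2=1 .
\end{equation}
These equations are analytic for $v>0$ and all real $s$. At $s=0$ they read
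$(J-z)v=0$, $\norm v^2=1$. Their derivative in $(z,v)$ at $(\sigma,u)$ is
\[
(\dot z,\dot v)\longmapsto
\bigl((J-\sigma)\dot v-\dot z\,u,\ 2\langle u,\dot v\rangle\bigr).
\]
If this vanishes, pairing with $u$ gives $\dot z=0$, and then $\dot v=0$
because $\sigma$ is simple. The implicit function theorem provides an
analytic solution $(\zeta(s),v(s))$, which for small $s$ is the only one in a
fixed neighborhood of $(\sigma,u)$.

It remains to show that $(z,v)\to(\sigma,u)$ along every sequence of
positive solutions with $s\to0$. By \eqref{eq:bounds}, $z$ stays bounded, and
so do the ratios $v_j/v_i$ for adjacent $i,j$. Since $\cG$ is connected and
$\norm v=1$, the entries of $v$ stay away from zero. Every limit point
therefore solves \eqref{eq:scaled} at $s=0$, with $v$ a positive unit
eigenvector of $J$. Such a vector is not orthogonal to $u$, so the limit
point is $(\sigma,u)$.
\end{proof}

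\subsection{The gap}

\begin{proposition}[Gap and residue]\label{prop:gap}
We have $\zeta(s)=\sigma+\kappa s+O(s^2)$ and $\sigma\le\Sigma$. If
$\beta\ge2$, then $\sigma<\Sigma$, and along \eqref{eq:family} each $V_i$ is
the restriction of a function of $z$ meromorphic near $\sigma$, with
\begin{equation}\label{eq:pole}
V_i=\frac{\kappa u_i^2}{z-\sigma}+O(1).
\end{equation}
\end{proposition}

\begin{proof}
Orient $\cG$ and take $\psi=u$ in \eqref{eq:squares}. Along \eqref{eq:family}
this gives
\begin{equation}\label{eq:base}
\sigma-\zeta(s)=s\sum_i(1-k_i)\frac{u_i^2}{v_i^2}+\sum_eq_e(s)^2,\qquad
q_e(s)=\sqrt{g_e}\,\frac{u_i}{v_i}-\sqrt{g_e+s}\,\frac{u_j}{v_j}
\end{equation}
for $e$ oriented from $i$ to $j$. Since $g_e(0)=a_eu_iu_j>0$, each $q_e$ is
analytic at $s=0$, and $q_e(0)=0$. As $\sum_i(1-k_i)=-\kappa$, the expansion
of $\zeta$ follows.

Corollary~\ref{cor:tree}(a) gives $\zeta(s)\le\Sigma$ for small $s>0$. Hence
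$\sigma\le\Sigma$, with strict inequality if $\kappa=\beta-1$ is positive. In
that case $z=\zeta(s)$ has a holomorphic inverse
$s=(z-\sigma)/\kappa+O((z-\sigma)^2)$, and $V_i=v_i(s)^2/s$ becomes
\eqref{eq:pole}.
\end{proof}

This proves Theorem~\ref{thm:main}(a).

\subsection{Cycle rank one}

\begin{proposition}[Square-root edge]\label{prop:unicyclic}
If $\beta=1$, then $\sigma=\Sigma$, and there is $c>0$ such that
$G_i(z)=cu_i^2(\sigma-z)^{-1/2}+O(1)$ as $z\uparrow\sigma$.
\end{proposition}

\begin{proof}
Orient the unique cycle $Z$ cyclically and all other edges away from it.
Then every $k_i$ is $1$. For any positive solution, \eqref{eq:squares} with
$\psi=u$ reads
\[
\sigma-z=\sum_eq_e^2 .
\]
Let $j(e)$ be the head of $e$. Summing around the cycle, we get
\begin{equation}\label{eq:cycle}
\sum_{e\in Z}\frac{q_e}{\sqrt{f_e}}
=\sum_{e\in Z}\Bigl(1-\sqrt{1+1/f_e}\Bigr)\frac{u_{j(e)}}{\sqrt{V_{j(e)}}}<0 .
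\end{equation}
So the $q_e$ do not all vanish, and every positive solution has $z<\sigma$.
Applied to the physical branch this gives $\Sigma\le\sigma$, hence
$\Sigma=\sigma$ by Proposition~\ref{prop:gap}.

The increasing vector $G(z)$ is unbounded as $z\uparrow\sigma$, for
otherwise its limit would give a positive solution at $\sigma$, by
Lemma~\ref{lem:bounds}. It therefore lies on \eqref{eq:family} for $z$ close
to $\sigma$. On that family \eqref{eq:cycle}, divided by $\sqrt s$, is
\[
\sum_{e\in Z}\frac{q_e(s)}{\sqrt{g_e}}
=\sum_{e\in Z}\Bigl(1-\sqrt{1+s/g_e}\Bigr)\frac{u_{j(e)}}{v_{j(e)}}
=-\frac s2\sum_{e\in Z}\frac1{g_e(0)}+O(s^2).
\]
Thus $c=\bigl(\sum_eq_e'(0)^2\bigr)^{1/2}$ is positive, and
$\sigma-\zeta(s)=c^2s^2+O(s^3)$. Consequently $s$ is an analytic function of
$\sqrt{\sigma-z}$ with derivative $1/c$ at zero. Substitute it in
$G_i=v_i(s)^2/s$.
\end{proof}

\section{The Perron poles and the real arc}\label{sec:arc}

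In this section $\beta\ge2$. We cut the positive branches of the algebraic
function $Y$ into finitely many pieces and join their ends in pairs. A walk
through the pieces then leads from the physical branch to the pole.

\subsection{Pieces and their ends}

We use the following classical properties of algebraic functions
\cite[Chapter~8, \S2]{Ahlfors}, applied to the entries of $Y$. There is a
finite set $B\subset\C$ such that $Y$ continues along every path in
$\C\setminus B$, and the continuations give finitely many \emph{branches}
over each point. Moreover, let $b\in B$ be real, and let $Y_*$ be a branch on
a small real interval to the right ($\varepsilon=1$) or to the left
($\varepsilon=-1$) of $b$. Then $Y_*$ has a Puiseux expansion
\begin{equation}\label{eq:puiseux}
Y_*(b+\varepsilon\tau^k)=h(\tau)\qquad(\tau>0\text{ small}),
\end{equation}
with an integer $k\ge1$ and a vector $h$ meromorphic near $0$. We take $k$
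minimal. Equivalently, $k$ and the exponents that occur in $h$ have no
common divisor greater than one.

We may assume $\Sigma\in B$. The set $\R\setminus B$ is a finite union of
open intervals. A \emph{piece} is a branch of $Y$ over one of these
intervals that is a positive solution at each of its points. There are
finitely many pieces, and all lie over $z<\Sigma$ by
Corollary~\ref{cor:tree}(a). The restrictions of the physical branch are
the \emph{physical pieces}.

A branch that is positive on a nonempty open subinterval is already a
piece. Indeed, it is real and solves \eqref{eq:system} on the whole
interval, by the identity theorem. The set where it is positive is open,
and it is relatively closed by Lemma~\ref{lem:bounds}.

Each piece has two \emph{ends}, one at each endpoint of its interval. We call
an end at $b\in B$ \emph{bounded} if $h$ in \eqref{eq:puiseux} is holomorphic
at $0$, and \emph{unbounded} otherwise.

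\begin{lemma}[Pairing of ends]\label{lem:pairing}
\leavevmode
\begin{enumerate}
\item[(a)] Exactly one piece has an end at $-\infty$, and it is physical.
\item[(b)] Every unbounded end lies at $b=\sigma$, and near it the piece
coincides with \eqref{eq:family}.
\item[(c)] The substitution $\tau\mapsto-\tau$ in \eqref{eq:puiseux} divides
the bounded ends into pairs. The two ends of a pair have the same limit
$(b,h(0))$, which is a positive solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Corollary~\ref{cor:tree}(c) and the identity theorem.
At an unbounded end $\sum_iV_i\to\infty$, by \eqref{eq:f} and positivity, so
(b) follows from Lemma~\ref{lem:large}.

At a bounded end, $h$ is real for $\tau>0$ and so has real Taylor
coefficients. By Lemma~\ref{lem:bounds}, $(b,h(0))$ is a positive solution.
Hence $(b+\varepsilon\tau^k,h(\tau))$ is a positive solution for all small
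real $\tau$ of either sign. The part with $\tau<0$ is a branch of $Y$: it is
reached from the part with $\tau>0$ by continuation along the image of a
small half-circle in the $\tau$-plane. It is therefore an end of a piece,
which we call the \emph{partner} of the given end.

The partner has the data $\bigl((-1)^k\varepsilon,\,k,\,h(-\tau)\bigr)$, with
$k$ again minimal, so its own partner is the original end. The two ends are
different. If $k$ is odd, they lie on opposite sides of $b$. If $k$ is even,
minimality forces an odd exponent in $h$, so $h(-\tau)\not\equiv h(\tau)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Form a finite graph whose vertices are the ends. Join the two ends of each
piece, and join each bounded end to its partner. Bounded ends have degree
two, and all other ends have degree one. The component of the end at
$-\infty$ is therefore a path, and its last vertex is another end of degree
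one. By Lemma~\ref{lem:pairing}(a) this last end is unbounded.

By Lemma~\ref{lem:pairing}(b) and Proposition~\ref{prop:gap}, the last piece
agrees near $\sigma$ with the meromorphic functions \eqref{eq:pole}. By
definition, a piece is a continuation of $Y$ along a path that avoids $B$.
This gives the poles and their residues. Since $\sigma<\Sigma$, the
functions $G_i$ on the physical sheet are holomorphic at $\sigma$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}

\emph{The arc.} Traverse the pieces in the order of the path just found,
inserting the point $(b,h(0))$ between partners. We obtain a continuous
curve of positive solutions. It has the analytic parameter $z$ on each piece
and the analytic parameter $\tau$ at each junction, and it uses no piece
twice.

At a point $b<\Sigma$ the physical branch is analytic, so $k=1$ and the
partner of a physical end is physical. The curve thus begins by running
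through the whole physical branch. The physical end at $\Sigma$ is bounded,
because $\Sigma\ne\sigma$. Its partner also lies to the left of $\Sigma$, as
all pieces do. So the physical branch has a finite limit over $\Sigma$, and
the curve turns back there. The rest of the curve, the \emph{return arc},
uses only nonphysical pieces and ends in the pole at $\sigma$.

\emph{The second solution.} Suppose the return arc contained a point
$(z_0,Y(z_0))$ with $z_0<\Sigma$. Choose $z_1\in(z_0,\Sigma)$, so that
$G_i(z_0)<G_i(z_1)$ for all $i$. By continuity, some nonphysical piece would
satisfy $V\le G(z_1)$ on an open interval. By Corollary~\ref{cor:tree}(b) it
would be physical on that interval, hence on its whole domain, a
contradiction. Thus the return arc does not meet the physical branch. Along
it $z$ passes continuously from $\Sigma$ to $\sigma$ and so takes every value
in $(\sigma,\Sigma)$. The bound $z\le\Sigma$ for all positive solutions is
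Corollary~\ref{cor:tree}(a).

\emph{The threshold.} Here we repeat the known argument \cite{RT,W}. By the
definition of $\sigma$, the matrix $J-z$ is positive definite if and only if
$z<\sigma$. A two-fold cover is described by signs $\eta_e=\pm1$, where
$\eta_e=-1$ means that the lifts of $e$ exchange the two sheets. Let $A^\eta$
be the matrix $A$ for the weights $\eta_ew_e$. On functions that are even and
odd under the exchange, the Jacobi matrix of the cover acts as $D-z+A$ and
$D-z+A^\eta$ respectively. For every $\eta$ and every $\psi\in\R^n$,
\[
\langle\psi,(D+A^\eta)\psi\rangle\ge\langle\abs\psi,J\abs\psi\rangle
\ge\sigma\norm\psi^2,
\]
with equality for $\eta_e=-\operatorname{sgn}w_e$ and $\psi=u$. Hence all
two-fold covers are positive definite if and only if $z<\sigma$.\qed

\medskip
Together with Propositions~\ref{prop:gap} and~\ref{prop:unicyclic}, this
completes the proof of Theorem~\ref{thm:main}.

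\section*{Declarations}
This note was written by an AI language model. No computer calculation
enters the proofs, and they have not been formally verified.

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.~V. Ahlfors, \emph{Complex Analysis}, 3rd ed.,
McGraw--Hill, 1979.

\bibitem{AFH} O.~Angel, J.~Friedman and S.~Hoory, The non-backtracking
spectrum of the universal cover of a graph, \emph{Trans. Amer. Math. Soc.}
367 (2015), 4287--4318.

\bibitem{Aomoto} K.~Aomoto, Algebraic equations for Green kernel on a tree,
\emph{Proc. Japan Acad. Ser.~A} 64 (1988), 123--125.

\bibitem{ABS} N.~Avni, J.~Breuer and B.~Simon, Periodic Jacobi matrices on
trees, \emph{Adv. Math.} 370 (2020), 107241.

\bibitem{CSZ} J.~S. Christiansen, B.~Simon and M.~Zinchenko, Remarks on
periodic Jacobi matrices on trees, \emph{J. Math. Phys.} 62 (2021), 042101.

\bibitem{Dancer} E.~N. Dancer, Global structure of the solutions of
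non-linear real analytic eigenvalue problems, \emph{Proc. London Math. Soc.}
(3) 27 (1973), 747--765.

\bibitem{FSW} R.~L. Frank, B.~Simon and T.~Weidl, Eigenvalue bounds for
perturbations of Schr\"odinger operators and Jacobi matrices with regular
ground states, \emph{Comm. Math. Phys.} 282 (2008), 199--208.

\bibitem{GVK} J.~Garza-Vargas and A.~Kulkarni, Spectra of infinite graphs
via freeness with amalgamation, arXiv:1912.10137.

\bibitem{HR} B.~Huang and M.~Rahman, On the local geometry of graphs in terms
of their spectra, arXiv:1807.06034.

\bibitem{Lang} S.~Lang, \emph{Algebra}, revised 3rd ed., Springer, 2002.

\bibitem{Lehner} F.~Lehner, Computing norms of free operators with matrix
coefficients, \emph{Amer. J. Math.} 121 (1999), 453--486.

\bibitem{Milnor} J.~Milnor, \emph{Singular Points of Complex Hypersurfaces},
Princeton University Press, 1968.

\bibitem{RT} N.~Ruozzi and S.~Tatikonda, Message-passing algorithms for
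quadratic minimization, \emph{J. Mach. Learn. Res.} 14 (2013), 2287--2314.

\bibitem{SS} P.~W. Sy and T.~Sunada, Discrete Schr\"odinger operators on a
graph, \emph{Nagoya Math. J.} 125 (1992), 141--150.

\bibitem{W} Y.~Watanabe, Gaussian belief propagation and periodic Jacobi
matrices on trees: spectral curve, antibound poles, and fixed points,
arXiv:2611.29381 (2026).

\end{thebibliography}
\end{document}
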